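# A one-step proof of exponential propagation in the fractional Fisher–KPP equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabré and Roquejoffre proved that, in the Fisher–KPP equation with a diffusion of order $2\alpha<2$ on $\mathbb R^N$, the stable state invades at the exponential rate $f'(0)/(N+2\alpha)$. We prove their theorem, in full generality, in about a page. The proof uses a single subsolution: a solution of the reaction ODE multiplied by a solution of the linear diffusion equation. It gives the sharp exponent and the convergence to $1$ at the same time. We also recover their results on monotone data, level sets and travelling waves.

## 1. Introduction

### Setting

Let $N\ge1$, $0<\alpha<1$ and $d=N+2\alpha$. Let $p(t,\cdot)$, $t>0$, be probability densities on $\mathbb R^N$, continuous in $(t,x)$, with $p(t,\cdot)*p(s,\cdot)=p(t+s,\cdot)$ and
$$
\frac{B^{-1}}{t^{N/(2\alpha)}\bigl(1+|t^{-1/(2\alpha)}x|^{d}\bigr)}\le p(t,x)\le \frac{B}{t^{N/(2\alpha)}\bigl(1+|t^{-1/(2\alpha)}x|^{d}\bigr)}
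$$
for some constant $B$. We use only three immediate consequences of these bounds:
$$
p(1,x)\ge B^{-1}(1+|x|)^{-d},\qquad p(t,x)\le Bt|x|^{-d},\qquad \int_{|y|>R}p(t,y)\,dy\le CtR^{-2\alpha}. \tag{1}
$$
Throughout, $C$ denotes constants depending only on $N,\alpha,B$ and on the functions $f,u_0$ below.

Write $P_tg=p(t,\cdot)*g$ and $P_0g=g$, and let $-A$ be the generator of this semigroup. The main example is $A=(-\Delta)^\alpha$.

Let $f\in C^1([0,1])$ be concave, with $f(0)=f(1)=0$ and $\mu:=f'(0)>0$. Then $f>0$ on $(0,1)$, and
$$
f(z)\le\mu z,\qquad \theta f(z)\le f(\theta z)\qquad\text{for } z,\theta\in[0,1]. \tag{2}
$$

Let $u_0:\mathbb R^N\to[0,1]$ be measurable and not almost everywhere zero. Let $u$, with values in $[0,1]$, be the solution of
$$
u_t+Au=f(u),\qquad u(0)=u_0 .
$$
As in [2], equations are understood in the mild sense. For bounded measurable $v$ and $h$, the equation $v_t+Av=h$ means
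$$
v(t)=P_tv(0)+\int_0^tP_{t-s}h(s)\,ds. \tag{3}
$$

### Statements

The main theorem is the following.

**Theorem 1** (Cabré–Roquejoffre). *Suppose that $u_0$ has compact support or, more generally, that $u_0(x)\le C|x|^{-d}$. Let $c_*=f'(0)/(N+2\alpha)$.*

*(a) If $c<c_*$, then $\displaystyle\lim_{t\to\infty}\ \inf_{|x|\le e^{ct}}u(t,x)=1$.*

*(b) If $c>c_*$, then $\displaystyle\lim_{t\to\infty}\ \sup_{|x|\ge e^{ct}}u(t,x)=0$.*

It has two companions.

**Theorem 2** (Cabré–Roquejoffre). *Suppose that $N=1$, that $u_0$ is nondecreasing, and that $u_0(x)\le C|x|^{-2\alpha}$ for $x<0$. Let $c_{**}=f'(0)/(2\alpha)$.*

*(a) If $c<c_{**}$, then $\displaystyle\lim_{t\to\infty}\ \inf_{x\ge -e^{ct}}u(t,x)=1$.*

*(b) If $c>c_{**}$, then $\displaystyle\lim_{t\to\infty}\ \sup_{x\le -e^{ct}}u(t,x)=0$.*

For the last statement, put

- $\rho(x)=|x|$ and $\beta=d$ in the setting of Theorem 1;
- $\rho(x)=\max(-x,0)$ and $\beta=2\alpha$ in the setting of Theorem 2.

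**Theorem 3.** *In either setting, assume also that*
$$
\int_0^{1/2}\Bigl(\frac1{f(z)}-\frac1{\mu z}\Bigr)dz<\infty. \tag{4}
$$
*Then for each $\lambda\in(0,1)$ there is $C_\lambda>1$ such that, for all large $t$,*
$$
u(t,x)>\lambda\ \text{ if }\ \rho(x)\le C_\lambda^{-1}e^{\mu t/\beta},\qquad u(t,x)<\lambda\ \text{ if }\ \rho(x)\ge C_\lambda e^{\mu t/\beta}.
$$

Condition (4) holds whenever $f'$ is Hölder continuous near $0$, and in particular for $f(u)=u(1-u)$.

### Previous results and proofs

Theorems 1 and 2 were announced in [1] and proved in [2, Theorems 1.2 and 1.5]. Those papers also contain Theorem 3 for localized data, the half-Laplacian on $\mathbb R$ and $f(u)=u(1-u)$.

Part (b) of Theorem 1 follows by linearization, and the difficulty is part (a). The analytic proofs known to me have two stages. They first bound $u$ from below by a small quantity on the expanding ball, and then raise this bound to $1$ by a separate argument.

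- **Cabré and Roquejoffre [2]** obtain $u\ge\varepsilon$ by repeatedly solving a linear equation and truncating the result. Their second stage uses a subsolution built from $|x|^\gamma$, for which they develop the semigroup and a maximum principle on spaces of unbounded functions.
- **Cabré, Coulon and Roquejoffre [3]** give a shorter first stage for the fractional Laplacian with logistic reaction. It covers periodic media and locates level sets up to constant factors. It uses barriers of the form $a/(1+b(t)|x|^d)$ and a pointwise estimate of their fractional Laplacian. The second stage is quoted from [2].
- **Méléard and Mirrahimi [4]** treat the same operator and reaction using similar barriers, a rescaling, the Hopf–Cole transform and a viscosity test function.

Finer asymptotics are in [5]. Barrier methods for related operators appear in [6] and in the recent papers of Hu [7, 8]. The second stage is a compactness and Liouville argument in [7], and a separate amplification lemma in [8]. For a probabilistic approach in dimension one, through branching Lévy processes, see [9].

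### What is new

The contribution is the proof of part (a). One application of the comparison principle gives, for some $\kappa>0$,
$$
\inf_{|x|\le R}u(t,x)\ \ge\ \varphi_{t-1}\bigl(\kappa R^{-d}\bigr)\,\bigl(1-CtR^{-2\alpha}\bigr)\qquad\text{for all } t,R\ge1, \tag{$\star$}
$$
where $\varphi$ is the flow of the ODE $z'=f(z)$. Taking $R=e^{ct}$ ends the proof.

There is no iteration, moving profile, compactness argument or second stage, and the operator $A$ is never estimated. The same inequality gives the sharp inner bound in Theorem 3, for all $N$, $\alpha$ and $p$.

The ingredients have precedents. Multiplying a linear solution by a function of time is a classical way to build sub- and supersolutions [10, 11]. The lemma in Section 2 is an elementary relative of the bounds of Driver and Tehranchi [12, Section 4], which compare a reaction–diffusion flow with compositions of the reaction and diffusion flows. The idea that the reaction ODE governs the motion once a heavy tail is present appears in [13, 3, 4]. What I have not seen elsewhere is the use of the product subsolution on a ball that already has the final radius. On such a ball, diffusion causes a negligible loss over the whole time interval.

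The proofs of the parts (b) are the usual ones. No result from the cited papers is used in the arguments below.

## 2. Proof of Theorem 1

We use two standard facts, proved in the appendix for completeness. They can be applied from any starting time, since $u(t_0+\cdot)$ is again a solution.

**Linear bounds.** We have $P_tu_0\le u(t)\le e^{\mu t}P_tu_0$.

**Comparison.** If $0\le v\le1$, $v(0)\le u(0)$, and $v_t+Av=h$ with $h\le f(v)$, then $v\le u$.

For $a\in(0,1)$, let $\varphi_t(a)$ solve $z'=f(z)$ with $z(0)=a$. It increases to $1$, and it reaches a level $\lambda\in(a,1)$ at time
$$
T_\lambda(a)=\int_a^\lambda\frac{dz}{f(z)} .
$$
Since $f(z)\sim\mu z$ as $z\to0$, for fixed $\lambda$ we have
$$
T_\lambda(a)\sim\mu^{-1}\log(1/a)\qquad\text{as }a\to0. \tag{5}
$$

**Lemma.** *Let $a\in(0,1)$. If $u(1,\cdot)\ge a$ on a Borel set $E$, then*
$$
u(1+t,x)\ge\varphi_t(a)\,P_t\mathbf 1_E(x)\qquad\text{for all } t\ge0,\ x\in\mathbb R^N.
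$$

*Proof.* Let $v(t)=\varphi_t(a)P_t\mathbf 1_E$. Then $0\le v\le 1$, $v(0)\le u(1)$, and
$$
v_t+Av=f(\varphi_t(a))\,P_t\mathbf 1_E\le f(v).
$$
The equality holds in the sense of (3) because $P_{t-s}P_s\mathbf 1_E=P_t\mathbf 1_E$. The inequality is (2) with $\theta=P_t\mathbf 1_E(x)$. Comparison gives $v(t)\le u(1+t)$. ∎

**Proof of (a).** Choose $M$ such that $m:=\int_{|y|\le M}u_0>0$. For $R\ge1$ and $|x|\le2R$, the first bound in (1) gives
$$
u(1,x)\ge P_1u_0(x)\ge mB^{-1}(1+2R+M)^{-d}\ge\kappa R^{-d},
$$
with $\kappa\in(0,1)$ independent of $R$.

Apply the lemma with $E=\{|x|\le2R\}$ and $a=\kappa R^{-d}$. If $|x|\le R$, then $x-y\in E$ whenever $|y|\le R$. The third bound in (1) therefore gives $P_{t-1}\mathbf 1_E(x)\ge1-CtR^{-2\alpha}$. This proves $(\star)$.

It suffices to treat $0<c<c_*=\mu/d$. Take $R=e^{ct}$ in $(\star)$. The second factor tends to $1$. For each $\lambda\in(0,1)$, (5) gives
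$$
T_\lambda(\kappa e^{-cdt})\sim (c/c_*)\,t,
$$
which is less than $t-1$ for large $t$. So the first factor eventually exceeds $\lambda$, and hence also tends to $1$. ∎

**Proof of (b).** The function $u_0$ is integrable. Splitting the convolution at $|y|=|x|/2$ and using the second bound in (1), we get
$$
P_tu_0(x)\le\sup_{|y|\le|x|/2}u_0(x-y)+\|u_0\|_{L^1}\sup_{|y|>|x|/2}p(t,y)\le C(1+t)|x|^{-d}.
$$
For $|x|\ge e^{ct}$, the linear upper bound now gives $u(t,x)\le C(1+t)e^{(\mu-cd)t}$. This tends to $0$ when $c>c_*$. ∎

## 3. Proof of Theorem 2

**(a)** Choose $m,M>0$ such that $u_0\ge m$ on $[M,\infty)$. For $R\ge1$ and $x\ge-2R$, (1) gives
$$
u(1,x)\ge P_1u_0(x)\ge m\int_{-\infty}^{-2R-M}p(1,y)\,dy\ge\kappa R^{-2\alpha},
$$
with $\kappa\in(0,1)$ independent of $R$. The lemma with $E=[-2R,\infty)$ yields, as before,
$$
\inf_{x\ge-R}u(t,x)\ge\varphi_{t-1}\bigl(\kappa R^{-2\alpha}\bigr)\bigl(1-CtR^{-2\alpha}\bigr)\qquad\text{for all } t,R\ge1. \tag{$\star\star$}
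$$
Take $R=e^{ct}$ with $0<c<c_{**}$. Since $T_\lambda(\kappa e^{-2\alpha ct})\sim(c/c_{**})\,t$ for each $\lambda\in(0,1)$, both factors tend to $1$.

**(b)** For $x<0$,
$$
P_tu_0(x)\le u_0(x/2)+\int_{|y|>|x|/2}p(t,y)\,dy\le C(1+t)|x|^{-2\alpha}.
$$
Thus $u(t,x)\le C(1+t)e^{(\mu-2\alpha c)t}$ for $x\le-e^{ct}$. This tends to $0$ when $c>c_{**}$. ∎

## 4. Proof of Theorem 3

### The inner bound

Inequalities $(\star)$ and $(\star\star)$ both read
$$
\inf_{\rho(x)\le R}u(t,x)\ge\varphi_{t-1}\bigl(\kappa R^{-\beta}\bigr)\bigl(1-CtR^{-2\alpha}\bigr).
$$
Fix $\lambda'\in(\lambda,1)$. By (4), there is a constant $D$ such that $T_{\lambda'}(a)\le\mu^{-1}\log(1/a)+D$ for $0<a<\lambda'$.

Take $R=\varepsilon e^{\mu t/\beta}$. If $\varepsilon>0$ is fixed small enough, then for all large $t$,
$$
T_{\lambda'}(\kappa R^{-\beta})\le t+\mu^{-1}\log(\varepsilon^\beta/\kappa)+D\le t-1 .
$$
The first factor is then at least $\lambda'$, and the second tends to $1$. Hence $u(t,x)>\lambda$ when $t$ is large and $\rho(x)\le\varepsilon e^{\mu t/\beta}$.

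### The outer bound

It suffices to remove the factor $1+t$ from the earlier upper bounds, that is, to prove
$$
u(t,x)\le Ce^{\mu t}\rho(x)^{-\beta}. \tag{6}
$$
We use a discrete-time form of the barriers with integrable errors in [3, 6, 8]. Condition (4) is not needed here.

Let $w_R=\min\{1,(R/\rho)^\beta\}$, with $w_R=1$ where $\rho=0$. We claim that there is a constant $K$ such that
$$
P_sw_R\le(1+KR^{-\alpha})\,w_R\qquad\text{for } 0<s\le1,\ R\ge1. \tag{7}
$$
Fix $x$ and put $r=\rho(x)$. If $r\le R$, then $w_R(x)=1$ and (7) is clear. Suppose $r>R$, and split $\int p(s,y)w_R(x-y)\,dy$ at $|y|=r/2$.

*The region $|y|\le r/2$.* Since $\rho$ is $1$-Lipschitz and $|y|/r\le(|y|/r)^\alpha\le(|y|/R)^\alpha$,
$$
w_R(x-y)\le w_R(x)\,(1-|y|/r)^{-\beta}\le w_R(x)\bigl(1+CR^{-\alpha}|y|^\alpha\bigr).
$$
By (1),
$$
\int|y|^\alpha p(s,y)\,dy\le1+B\int_{|y|>1}|y|^{-N-\alpha}dy\le C.
$$
So this region contributes at most $(1+CR^{-\alpha})w_R(x)$.

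*The region $|y|>r/2$.* In the setting of Theorem 1, the contribution is at most $B(r/2)^{-d}\|w_R\|_{L^1}=Cr^{-d}R^N$. In the setting of Theorem 2, it is at most $Cr^{-2\alpha}$, by (1) and $w_R\le1$. In both cases the bound equals $CR^{-2\alpha}w_R(x)$. This proves (7).

Now choose $R_0\ge1$ with $u_0\le w_{R_0}$, and define
$$
R_{n+1}^\beta=e^\mu(1+KR_n^{-\alpha})R_n^\beta .
$$
If $u(n)\le w_{R_n}$, then the linear upper bound, (7) and $u\le1$ give
$$
u(n+s)\le\min\bigl\{1,\ e^\mu(1+KR_n^{-\alpha})w_{R_n}\bigr\}\le w_{R_{n+1}}\qquad\text{for } 0\le s\le1.
$$
By induction this holds for every $n\ge0$. Since $R_n\ge e^{\mu n/\beta}$, the product $\prod_n(1+KR_n^{-\alpha})$ converges. Hence $R_n^\beta\le Ce^{\mu n}$, and (6) follows. ∎

### The level-set theorem of [1]

Take $N=1$, $\alpha=1/2$, $f(u)=u(1-u)$ and $u_0$ compactly supported, so that $\mu/\beta=1/2$. For $t>0$, the function $u(t,\cdot)$ is continuous. This follows from (3) and dominated convergence, because the convolution of an integrable function with a bounded one is continuous.

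By Theorem 3 and the intermediate value theorem, for large $t$ the set $\{x:u(t,x)=\lambda\}$ lies in
$$
[-C_\lambda e^{t/2},-C_\lambda^{-1}e^{t/2}]\ \cup\ [C_\lambda^{-1}e^{t/2},C_\lambda e^{t/2}]
$$
and meets both intervals. Its infimum is therefore in the first interval and its supremum in the second, as stated in [1].

## 5. Two remarks

**There are no travelling waves.** The proof of Theorem 1(a) used no decay of $u_0$. Suppose $u(t,x)=\psi(x+t\xi)$ is a solution with values in $[0,1]$, where $\xi\in\mathbb R^N$ and $\psi$ is not almost everywhere zero. Then $\psi(x)=u(t,x-t\xi)\to1$ for every $x$, so $\psi\equiv1$. This recovers the nonexistence result of [1, 2].

**Concavity is not needed in Theorems 1 and 2.** Suppose only that $f\in C^1([0,1])$, $f(0)=f(1)=0$ and $0<f(z)\le f'(0)z$ on $(0,1)$. Put
$$
\tilde f(z)=z\inf_{0<s\le z}\frac{f(s)}s .
$$
This function is continuous and positive on $(0,1)$. It satisfies $\tilde f(z)\sim\mu z$ as $z\to0$, and $\theta\tilde f(z)\le f(\theta z)$ for $\theta\in[0,1]$.

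Define $\varphi_t(a)$ by $\int_a^{\varphi_t(a)}dz/\tilde f(z)=t$. This is possible for all $t\ge0$, because $\tilde f\le f$ makes the integral diverge at $1$. Then (5) still holds, and in the lemma $v_t+Av=\tilde f(\varphi_t(a))P_t\mathbf 1_E\le f(v)$. The rest of Sections 2 and 3 is unchanged.

## Appendix: the two standard facts

Suppose $w_t+Aw=k$ in the sense of (3). Fix $(t,x)$ and put $W(s)=(P_{t-s}w(s))(x)$ for $0\le s\le t$. The semigroup property and Fubini's theorem give
$$
W(s)=(P_tw(0))(x)+\int_0^s(P_{t-r}k(r))(x)\,dr .
$$
So $W$ is Lipschitz, with $W'(s)=(P_{t-s}k(s))(x)$ almost everywhere. Also $W(0)=(P_tw(0))(x)$ and $W(t)=w(t,x)$.

*Linear bounds.* Take $w=u$. Since $0\le f(u)\le\mu u$, we have $0\le W'\le\mu W$. Hence $W(0)\le W(t)\le e^{\mu t}W(0)$.

*Comparison.* Take $w=v-u$ and $L=\max|f'|$. Then $k=h-f(u)\le L|w|$, so $k+Lw\le2Lw^+$, where $w^+=\max(w,0)$. Integrating $(e^{Ls}W)'$ and using $W(0)\le0$, we obtain
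$$
w(t)\le2L\int_0^tP_{t-s}w^+(s)\,ds .
$$
Starting from $w\le1$, induction gives $w(t)\le(2Lt)^n/n!$ for every $n$. Hence $w\le0$. ∎
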